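\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\inte}{\mathrm{int}}
\DeclareMathOperator{\id}{id}
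\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A short proof of uniqueness in the Calder\'on problem\\ for harmonic spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Valero's theorem that the boundary conjugation map of the Dirac operator, known on an open part of the boundary, determines the conformal class of a compact locally conformally real-analytic spin manifold. In dimensions greater than $2$ it also determines a real-analytic twisting connection up to a flat line bundle. We rescale each metric so that the squared lengths of finitely many harmonic spinors add up to one. This single normalization removes the conformal freedom at the boundary and makes the metrics real-analytic throughout the interior, so that it only remains to continue a local isometry. The proof uses neither Green's kernels nor the symbol of the boundary conjugation map.
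\end{abstract}

\tableofcontents

\section{Introduction}\label{sec: intro}

In its geometric form, Calder\'on's problem \cite{Calderon} asks how much of a Riemannian manifold can be read off from the Cauchy data of its harmonic functions. For real-analytic metrics it was solved in \cite{LeeUhlmann, LU, LTU}. The corresponding problem for the conformal Laplacian was solved in \cite{LLS22} for locally conformally real-analytic (LCRA) metrics, namely those which become analytic near each point after a smooth rescaling and a change of coordinates. Uniqueness for the Laplacian of a smooth metric has recently been announced in \cite{OpenAI}, but plays no role here. This paper is about the analogous question for the Dirac operator.

Inverse boundary problems for Dirac operators have been studied on Euclidean domains, for instance in \cite{SaloTzou}, and on manifolds with spectral data in \cite{KurylevLassas}. Valero \cite{Valero25} introduced the boundary conjugation (BC) map as a first-order substitute for the Dirichlet-to-Neumann map, and recovered analytic metrics and connections from it when the mass is non-zero. In \cite{Valero26} he treated the massless equation, which is conformally covariant. Our aim is to give a simpler proof of the main theorem of \cite{Valero26}.

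To state it, let $(M,g)$ be a compact spin manifold with boundary, and let $D$ be the Dirac operator twisted by a Hermitian bundle $(E,\eta)$ with unitary connection $A$. Let $\nu$ be the inward unit normal, and let $\bW^\pm$ be the ranges of the MIT projectors $\bP^\pm = \frac12(1 \pm \ii\gamma(\nu))$. Each smooth section $f$ of $\bW^+$ determines a unique twisted spinor $\psi_f$ with
\begin{equation}\label{eq: BVP}
    D\psi_f = 0 \ \text{ in } M, \qquad \bP^+\psi_f = f \ \text{ on } \p M.
\end{equation}
The BC map over an open set $\sU \subseteq \p M$ is
\[
    \Theta_{g,A,\sU}\, f := \bP^-\psi_f|_{\sU}, \qquad f \in C_c^\infty(\sU,\bW^+),
\]
and is written $\Theta_{g,\sU}$ when there is no twisting. The terms \emph{equivalent} and \emph{admissible} are recalled in Definitions \ref{def: equivalence} and \ref{def: LCRA}. As usual, manifolds are connected and $\sU$ is non-empty.

\begin{theorem}[Valero {\cite[Theorem 1.1]{Valero26}}]\label{main theorem}
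Let $(M_1,g_1)$ and $(M_2,g_2)$ be compact LCRA spin manifolds of dimension $n$ whose boundaries have an open set $\sU$ in common.
\begin{enumerate}[\upshape (1)]
    \item Suppose that $n \geq 3$, that $(E_i,\eta_i,A_i)$ are admissible data on $M_i$, and that $\Theta_{g_1,A_1,\sU}$ and $\Theta_{g_2,A_2,\sU}$ are equivalent. Then there are a conformal diffeomorphism $\vp : M_1 \to M_2$ with $\vp|_{\sU} = \id$, a complex line bundle $L \to M_2$ with a flat connection $\nabla^L$, and a unitary isomorphism $\Phi_E : E_1 \to E_2 \otimes L$ covering $\vp$, such that $\Phi_E^*(\nabla^{A_2}\otimes\nabla^L) = \nabla^{A_1}$.
    \item Suppose that $n = 2$, that $\Theta_{g_1,\sU}$ and $\Theta_{g_2,\sU}$ are equivalent, and that $g_1|_{\sU}$ is a constant multiple of $g_2|_{\sU}$. Then there is a conformal diffeomorphism $\vp : M_1 \to M_2$ with $\vp|_{\sU} = \id$.
\end{enumerate}
\end{theorem}

The proof in \cite{Valero26}, the only one known to us, starts from the boundary determination theorem of \cite{Valero25}, which rests on computing the full symbol of the BC map. A nonlinear Cauchy problem then provides a conformal gauge in which the manifolds can be extended analytically. The Green's kernels of the extensions are rescaled, shown to be analytic, and used to embed the twisted spinor bundles in a Sobolev space. Finally, the two images are identified by the method of \cite{LTU, GK}.

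We replace all of this except boundary determination by one change of metric,
\begin{equation}\label{eq: gauge intro}
    g \longmapsto \big(|\psi_{f_1}|^2 + \dots + |\psi_{f_m}|^2\big)^{\frac{2}{n-1}}\, g,
\end{equation}
made on both manifolds with the same data $f_1,\dots,f_m$, all vanishing near a point $p \in \sU$. The new metrics are smooth up to the whole boundary, and analytic in the interior and at $p$. Their Taylor series at $p$ agree, so they are isometric near $p$, and the exponential map continues this isometry to all of $M_1$. We also prove the equality of the Taylor series directly. An integration by parts gives the connection and the trace-free part of each Taylor coefficient of the metric, and the normalization \eqref{eq: gauge intro} gives the trace. No result of \cite{Valero25, Valero26} is used. Apart from the analytic structure needed to define admissibility, we quote only basic spin geometry and the classical elliptic theory in Proposition \ref{prop: elliptic}.

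Several of the ingredients have precedents. Labelling points by the values of solutions is the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS20}. For the scalar operator $\Delta_g+q$, C\^arstea, Liimatainen, Lin and Trad \cite{CLLT} use a solution to fix an analytic conformal gauge near a boundary point; this is the closest relative of \eqref{eq: gauge intro}. Our conformal factor is also a finite analogue of the weights by which Green's kernels are divided in \cite{LLS22, Valero26}, and the metric $|\psi|^{4/(n-1)}g$ of a single spinor is familiar in conformal spin geometry \cite{Ammann}. Detecting the boundary by a loss of rank appears in \cite{Valero26} and, for differential forms, in the work of Jin and Wang \cite{JinWang}. Boundary determination by oscillating solutions goes back to Kohn and Vogelius \cite{KV}; see also \cite{KangYun}. The continuation of analytic isometries is due to Myers \cite{Myers} and was applied to the Calder\'on problem in \cite{LeeUhlmann}. What we add is the observation that the one global gauge \eqref{eq: gauge intro} serves for the boundary determination, the continuation, and the regularity at the unobserved boundary.

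Section \ref{sec: prelim} fixes notation and proves an interpolation lemma for harmonic spinors. Theorem \ref{main theorem} is proved in Section \ref{sec: proof}: we compare the two operators at the boundary in Section \ref{sec: boundary}, fix the gauge and obtain a local isometry in Section \ref{sec: gauge}, and continue it in Section \ref{sec: global}.

\section{Preliminaries}\label{sec: prelim}

This section collects the definitions behind Theorem \ref{main theorem} and the standard facts that we need. Throughout, $n \geq 2$, and ``analytic'' means real-analytic.

\subsection{Twisted Dirac operators}

We follow the conventions of \cite{LM}. Fix skew-Hermitian matrices $\gamma_1,\dots,\gamma_n$ acting irreducibly on a complex vector space $\Delta$, with $\gamma_j\gamma_k+\gamma_k\gamma_j=-2\delta_{jk}$. Let $\bS$ be the bundle with fiber $\Delta$ associated with the spin structure, and put $\cE = \bS\otimes E$ and $r = \operatorname{rank} E$. An oriented local orthonormal frame $(e_j)$ determines a \emph{canonical spinor frame} up to sign. In such a frame $\gamma(e_j)=\gamma_j$, and
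\begin{equation}\label{eq: D}
    D = \sum_j \gamma_j \nabla_{e_j}, \qquad
    \nabla_X = X + \frac14\sum_{j,k} g(\nabla_X e_j,e_k)\gamma_j\gamma_k + A(X).
\end{equation}
Solutions of $D\psi=0$ are called \emph{harmonic}. Green's identity reads
\begin{equation}\label{eq: Green}
    \int_M \langle D\phi,\psi\rangle - \langle \phi,D\psi\rangle = -\int_{\p M}\langle\gamma(\nu)\phi,\psi\rangle.
\end{equation}
The spinor bundles of $g$ and $e^{2u}g$ are identified unitarily through the frames $(e_j)$ and $(e^{-u}e_j)$. This leaves $\bP^\pm$ unchanged, and \cite{Hijazi}
\begin{equation}\label{eq: covariance}
    \psi \text{ is harmonic for } g \iff e^{-\frac{n-1}{2}u}\psi \text{ is harmonic for } e^{2u}g.
\end{equation}

The indices $a,b,c$ will run from $1$ to $n-1$. For $\zeta\in\R^{n-1}$ write $\gamma(\zeta)=\sum_a\zeta_a\gamma_a$, and for a unit vector $\omega\in\R^{n-1}$ let
\[
    V(\omega) := \{ v\in\Delta\otimes\C^r : \ii\gamma(\omega)v=\gamma_n v\}.
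\]
This is the $+1$-eigenspace of the Hermitian involution $-\ii\gamma_n\gamma(\omega)$. The involution anticommutes with $\gamma_n$, and commutes with $\End\C^r$ and with $\gamma(\zeta)$ for $\zeta\perp\omega$. Therefore
\begin{equation}\label{eq: V}
    \gamma_nV(\omega)=V(\omega)^\perp, \qquad
    \End\C^r \text{ and } \gamma(\zeta),\ \zeta\perp\omega, \text{ preserve } V(\omega) \text{ and } V(\omega)^\perp.
\end{equation}

\subsection{The MIT problem and equivalence of BC maps}

On the flat half-space $\{(x,t): t \geq 0\}$, the decaying harmonic spinors of frequency $\omega$ are $e^{\ii x\cdot\omega-t}v$ with $v\in V(\omega)$. By \eqref{eq: V}, $V(\omega)$ has half the full dimension and contains no eigenvector of $\gamma_n$, so $\bP^+$ maps it isomorphically onto $\bW^+$. This is the Lopatinski--Shapiro (complementing) condition for \eqref{eq: BVP}. The following facts are therefore special cases of classical theorems.

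\begin{proposition}\label{prop: elliptic}
\begin{enumerate}[\upshape (a)]
    \item On a connected manifold without boundary, a distributional solution of $D\psi=0$ that vanishes on a non-empty open set is zero. On a connected manifold with boundary, so is a smooth solution that vanishes on a non-empty open part of the boundary.
    \item On a compact manifold with boundary, \eqref{eq: BVP} has a unique smooth solution. For $n<q<\infty$,
    \begin{equation}\label{eq: estimate}
        \sup_M|\phi| \leq C\|D\phi\|_{L^q} \quad\text{for all smooth $\phi$ with } \bP^+\phi|_{\p M}=0.
    \end{equation}
    \item A harmonic spinor is analytic in any interior chart and frame in which the coefficients of $D$ are analytic. If $D$ and $\bP^+$ have coefficients analytic up to the boundary in a boundary chart at $p$, then a smooth harmonic spinor with $\bP^+\psi=0$ near $p$ is analytic up to the boundary near $p$.
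\end{enumerate}
\end{proposition}

For (a) see \cite[Chapter 8]{BW}; its second statement follows from the first on extending by zero. For the solvability in (b) see \cite{HMR}. The bound \eqref{eq: estimate} is the $W^{1,q}$ estimate of \cite{ADN}, whose lower-order term can be dropped by uniqueness, followed by the Sobolev embedding; see also \cite{CJSZ}. Part (c) is the analytic regularity theorem for elliptic systems with complementing boundary conditions \cite[\S\S 6.6--6.8]{Morrey}.

The duality argument of Lax and Malgrange \cite{Lax, Malgrange} shows that harmonic spinors can be prescribed at finitely many points. It is important for us that boundary points are allowed.

\begin{lemma}\label{lemma: interpolation}
Let $X\subset M$ be finite and let $\Gamma\subseteq\p M\setminus X$ be non-empty and open. For each $y\in X$ let $v_y\in\cE_y$, with $v_y\in\bW^-_y$ if $y\in\p M$. Then there is $f\in C_c^\infty(\Gamma,\bW^+)$ with $\psi_f(y)=v_y$ for all $y\in X$.
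\end{lemma}

\begin{proof}
Let $\ell$ be a linear functional on $\bigoplus_{y\in X}\cE_y$ that annihilates $\psi_f|_X$ for all $f\in C_c^\infty(\Gamma,\bW^+)$. We must show that it annihilates $(v_y)$. If $\phi$ is a smooth section for which $f=\bP^+\phi|_{\p M}$ has compact support in $\Gamma$, then \eqref{eq: estimate} gives
\[
    |\ell(\phi|_X)| = |\ell((\phi-\psi_f)|_X)| \leq C\|D\phi\|_{L^q}.
\]
By the Hahn--Banach theorem there is $w\in L^{q/(q-1)}$ with $\ell(\phi|_X)=\int_M\langle D\phi,w\rangle$ for all such $\phi$. Attach an exterior collar to $M$, extend the geometric data smoothly, and extend $w$ by zero. Then $Dw=0$ weakly on the connected open manifold $\big(M^{\inte}\cup(\Gamma\times(-1,0])\big)\setminus X$, so $w=0$ by Proposition \ref{prop: elliptic}(a). Now take $\phi$ with $\bP^+\phi|_{\p M}=0$ and $\phi|_X=(v_y)$.
\end{proof}

\begin{definition}[\cite{Valero26}]\label{def: equivalence}
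The BC maps $\Theta_i=\Theta_{g_i,A_i,\sU}$ are \emph{equivalent} if $\Theta_2=T\Theta_1T^{-1}$ with $T=\hat F\otimes\chi$. Here $\chi:E_1|_{\sU}\to E_2|_{\sU}$ is a unitary isomorphism, and $\hat F:\bS_1|_{\sU}\to\bS_2|_{\sU}$ is induced by an isomorphism of the oriented orthonormal frame bundles, that is, by an orientation-preserving bundle isometry $F:TM_1|_{\sU}\to TM_2|_{\sU}$.
\end{definition}

The conjugation formula presupposes that $T\bW_1^\pm=\bW_2^\pm$, which means that $F\nu_1=\nu_2$. For $f\in C_c^\infty(\sU,\bW_1^+)$, let $\psi_1$ and $\psi_2$ solve \eqref{eq: BVP} on $M_1$ and $M_2$ with data $f$ and $Tf$. We call $(\psi_1,\psi_2)$ a \emph{matched pair}. These pairs form a vector space, and equivalence says exactly that
\begin{equation}\label{eq: matched}
    \psi_2=T\psi_1 \ \text{ on } \sU \quad\text{for every matched pair.}
\end{equation}
By \eqref{eq: covariance}, property \eqref{eq: matched} survives the substitution
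\begin{equation}\label{eq: rescale}
    g_i\mapsto e^{2u_i}g_i,\qquad \psi_i\mapsto e^{-\frac{n-1}{2}u_i}\psi_i,\qquad \chi\mapsto e^{\frac{n-1}{2}(u_1-u_2)}\chi
\end{equation}
for arbitrary $u_i \in C^\infty(M_i)$, although $\chi$ may cease to be unitary. A constant rescaling does not change the space of harmonic spinors, so in that case we may also keep $\chi$ as it is.

\begin{remark}\label{remark: phase}
In part (2) of Theorem \ref{main theorem} there is no auxiliary bundle, and $\chi=1$. One could also read Definition \ref{def: equivalence} as allowing a phase $\chi:\sU\to U(1)$. Such a phase is locally constant, which is all that our proof uses. Indeed, for $n=2$ we may take $\gamma_1,\gamma_2$ purely imaginary. Complex conjugation in canonical spinor frames is then globally defined, and commutes with $\ii D$, $\bP^\pm$ and $\hat F$. So $\bar\chi$ also gives an equivalence, and $\chi^2$ commutes with $\Theta_1$. Given $y \in \sU$, let $\Gamma=\{\chi^2\neq\chi^2(y)\}$. Every $f\in C_c^\infty(\Gamma,\bW_1^+)$ is divisible by $\chi^2-\chi^2(y)$, and hence has $\psi_f(y)=0$. By Lemma \ref{lemma: interpolation}, $\Gamma$ is empty.
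\end{remark}

\subsection{LCRA metrics and admissible data}

\begin{definition}[\cite{LLS22, Valero26}]\label{def: LCRA}
A smooth metric $g$ is \emph{LCRA} if every point has a chart in which $g=e^{2\alpha}h$ with $\alpha$ smooth and $h$ analytic. At a boundary point, the chart is a boundary chart and $h$ is analytic up to the boundary. The interior then has an analytic atlas consisting of such charts \cite[Proposition A.1]{LLS22}. The data $(E,\eta,A)$ are \emph{admissible} if they are analytic in the interior and if, at boundary points, $\eta$ and $A$ are analytic up to the boundary in an LCRA chart and a local trivialization of $E$.
\end{definition}

We say that an object on $M_i$ is \emph{analytic at} $p\in\sU$ if it is analytic up to the boundary near $p$ in this chart and trivialization. The identification of the boundaries along $\sU$, and the map $T$, are only assumed to be smooth.

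\section{Proof of the main result}\label{sec: proof}

We now assume the hypotheses of Theorem \ref{main theorem} and fix a point $p\in\sU$. The two cases are treated together, with $E_i$ the trivial flat line bundle when $n=2$. Analyticity is not used until Section \ref{sec: gauge}.

\subsection{Comparing the Dirac operators at the boundary}\label{sec: boundary}

In Lemmas \ref{lemma: quasimodes}--\ref{lemma: higher order} we use only \eqref{eq: matched}, and $\chi$ need not be unitary.

Choose coordinates $x$ on $\sU$ centered at $p$. The boundary normal coordinates $(x,t)$ of $g_1$ and $g_2$ identify neighbourhoods of $p$ in $M_1$ and $M_2$ with one cylinder $Q=Q_0\times[0,\varepsilon)$, where $Q_0$ is a ball. Along $Q_0$ choose an oriented $g_2$-orthonormal frame ending with $\nu_2$, a canonical spinor frame over it, and a unitary frame of $E_2$. Pull these back to $M_1$ by $F$, $\hat F$ and $\chi$, and extend all frames by parallel transport along the $t$-lines. We call these coordinates and frames \emph{adapted}. In them $T=\id$, the Hermitian product of $\cE_2$ is the standard one, $A_i(\p_t)=0$, and the orthonormal frames have the form $(e^i_1,\dots,e^i_{n-1},\p_t)$.

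Let $e^i$ be the matrix of components of the $e^i_a$ in the coordinates $x$. Then \eqref{eq: D} becomes
\begin{equation}\label{eq: collar}
    D_i=\gamma_n\Big(\p_t-\frac12\p_t\log|\det e^i|\Big)+\sum_a\gamma_a\big(e^i_a+A_i(e^i_a)\big)+Z_i,
\end{equation}
where $Z_i=\frac14\sum_{a,b,c} g_i(\nabla_{e^i_a}e^i_b,e^i_c)\gamma_a\gamma_b\gamma_c$. Indeed, the remaining spin connection terms add up to $\frac12\sum_{a,b}g_i(\nabla_{e^i_a}\p_t,e^i_b)\gamma_a\gamma_n\gamma_b$. This equals $\frac12(\operatorname{div}\p_t)\gamma_n$ by the symmetry of the second fundamental form, and the volume density is $|\det e^i|^{-1}$. By Koszul's formula, $Z_i$ is a universal smooth function of $e^i$ and its first $x$-derivatives.

Regard $\xi\in\R^{n-1}\setminus\{0\}$ as the $1$-form $\xi\cdot dx$, and define along $Q_0$
\[
    \mu_i=|\xi|_{g_i},\qquad \omega_i=\big(\xi(e^i_a)/\mu_i\big)_a,\qquad V_i=V(\omega_i).
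\]
Fix $\theta\in C_c^\infty([0,\varepsilon))$ equal to $1$ near $0$. All integrals below use the measures of $g_2$.

\begin{lemma}\label{lemma: quasimodes}
Let $v_i\in C_c^\infty(Q_0,V_i)$ and $N\geq1$. There are polynomials $v_{i,j}(x,s)$ in $s$, with smooth coefficients compactly supported in $Q_0$, such that
\[
    u_i=\theta(t)\,e^{\lambda(\ii x\cdot\xi-t\mu_i(x))}\Big(v_i(x)+\sum_{j=1}^N\lambda^{-j}v_{i,j}(x,\lambda t)\Big)
\]
satisfies $D_iu_i=O(\lambda^{-N})$ uniformly on $Q$ as $\lambda\to\infty$. Moreover,
\begin{equation}\label{eq: identity}
    \int_Q\langle D_2u_1,u_2\rangle=O(\lambda^{1-N}).
\end{equation}
\end{lemma}

\begin{proof}
Conjugate $\lambda^{-1}\gamma_n^{-1}D_i$ by the exponential, substitute $t=s/\lambda$, and expand the coefficients by Taylor's formula in $t$. The result is an expansion $\sum_{l\geq0}\lambda^{-l}L_l$, where the $L_l$ are differential operators with coefficients polynomial in $s$, and
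\[
    L_0=\p_s-\mu_i-\ii\mu_i\gamma_n\gamma(\omega_i).
\]
Thus $L_0=\p_s$ on $V_i$ and $L_0=\p_s-2\mu_i$ on $V_i^\perp$. On polynomials these have the right inverses $\int_0^s$ and $-\sum_{j\geq0}(2\mu_i)^{-j-1}\p_s^j$, which preserve smoothness and support in $x$. Starting from $v_{i,0}=v_i \in \ker L_0$, we can therefore solve $L_0v_{i,j}=-\sum_{l=1}^jL_lv_{i,j-l}$ for $j=1,\dots,N$. What is left of $D_iu_i$ is bounded by $\lambda^{-N}e^{-\mu_is}$ times a polynomial in $s$, apart from an exponentially small term containing $\theta'$.

For \eqref{eq: identity}, let $(\psi_1,\psi_2)$ be the matched pair with datum $\bP^+u_1|_{t=0}$. By \eqref{eq: estimate} on $M_1$, we have $\psi_1-u_1=O(\lambda^{-N})$. Now regard $u_1$ as a section over $M_2$ and put $\phi=u_1-\psi_2$. Then $\bP^+\phi|_{\p M_2}=0$ and $D_2\phi=D_2u_1=O(\lambda)$, so $\phi=O(\lambda)$ by \eqref{eq: estimate} on $M_2$. On $Q_0$ we have $\phi=u_1-\psi_1=O(\lambda^{-N})$ by \eqref{eq: matched}. Hence \eqref{eq: Green} gives
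\[
    \int_Q\langle D_2u_1,u_2\rangle=\int_Q\langle\phi,D_2u_2\rangle-\int_{Q_0}\langle\gamma_n\phi,u_2\rangle=O(\lambda^{1-N}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma: leading order}
On $TQ_0$, the map $F$ is multiplication by a positive function. In particular, the two boundary metrics are conformal, and $e^1_a=e^2_a$ on $Q_0$ if they are equal.
\end{lemma}

\begin{proof}
Take $N=2$. By \eqref{eq: identity} and \eqref{eq: Green}, $\int_{Q_0}\langle\gamma_nu_1,u_2\rangle\to0$, so $\int_{Q_0}\langle\gamma_nv_1,v_2\rangle=0$. As $v_1,v_2$ are arbitrary, $\gamma_nV_1\perp V_2$ at each point, and $V_1=V_2$ by \eqref{eq: V}. Then $\gamma(\omega_1-\omega_2)$ vanishes on $V_1$, while its square is $-|\omega_1-\omega_2|^2$. Hence $\omega_1=\omega_2$, that is, $\xi\circ F=(\mu_2/\mu_1)\xi$. Every non-zero covector is thus an eigenvector of the transpose of $F|_{TQ_0}$, with positive eigenvalue.
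\end{proof}

Let us say that the data \emph{agree to order $k \geq 0$} if
\begin{equation}\label{eq: order k}
    e^2_a-e^1_a=t^{k+1}\sum_bS_{ab}(x)\,e^1_b+O(t^{k+2}),\qquad (A_2-A_1)(e^1_a)=t^kB_a(x)+O(t^{k+1})
\end{equation}
for some real matrix $S(x)$ and some $B_a(x)\in\End\C^r$. They agree to order $0$ when the boundary metrics are equal on $Q_0$, and to order $k+1$ when \eqref{eq: order k} holds with $S=0$ and $B=0$. Under \eqref{eq: order k} we have $Z_2-Z_1=O(t^{k+1})$, so \eqref{eq: collar} gives
\begin{equation}\label{eq: difference}
    D_2-D_1=t^{k+1}\sum_{a,b}S_{ab}\gamma_ae^1_b+t^k\Big(\sum_a\gamma_aB_a-\frac{k+1}{2}(\Tr S)\gamma_n\Big)+t^{k+1}R,
\end{equation}
where $R$ is a combination of $1$ and the $t\,\p_{x^a}$ with smooth matrix coefficients.

\begin{lemma}\label{lemma: higher order}
If $n\geq3$ and the data agree to order $k$, then $B=0$ and $S$ is a scalar matrix at each point.
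\end{lemma}

\begin{proof}
Here $\mu$, $\omega$ and $V$ do not depend on $i$. Lemma \ref{lemma: quasimodes} with $N=k+3$ gives
\[
    \lambda^{k+1}\int_Q\langle(D_2-D_1)u_1,u_2\rangle\longrightarrow0.
\]
Insert \eqref{eq: difference}, substitute $t=s/\lambda$, and use dominated convergence. The term with $R$ is $O(\lambda^{-1})$, and the term with $\gamma_n$ tends to $0$ because $\gamma_nV\perp V$. We are left with
\[
    0=\int_{Q_0}\int_0^\infty e^{-2\mu s}\sum_a\big\langle\gamma_a\big(\ii\mu s^{k+1}(S\omega)_a+s^kB_a\big)v_1,v_2\big\rangle\,ds
    =\int_{Q_0}\frac{k!}{(2\mu)^{k+1}}\langle Pv_1,v_2\rangle,
\]
where
\[
    P=\sum_a\gamma_am_a,\qquad m_a=B_a+\frac{\ii(k+1)}{2}(S\omega)_a\in\End\C^r.
\]
Hence $PV\subseteq V^\perp$ at each point. Let $\zeta\perp\omega$. By \eqref{eq: V}, the operator $\gamma(\zeta)P+P\gamma(\zeta)=-2\sum_a\zeta_am_a$ maps $V$ both into $V^\perp$ and into $V$, so it vanishes on $V$. Since $V$ is the tensor product of $\C^r$ with a non-zero subspace of $\Delta$, it follows that
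\[
    \sum_a\zeta_aB_a+\frac{\ii(k+1)}{2}\,\zeta\cdot S\omega=0\qquad\text{for } \zeta\perp\omega.
\]
At a given point, $\omega$ runs over all unit vectors as $\xi$ varies. Replacing $\omega$ by $-\omega$ shows that the two terms vanish separately. As $n-1\geq2$, each $\zeta$ is orthogonal to some $\omega$, so $B=0$. Also $S\omega$ is parallel to $\omega$ for every $\omega$, so $S$ is scalar.
\end{proof}

\begin{corollary}\label{cor: constant}
Under the hypotheses of Theorem \ref{main theorem}, $g_2|_{\sU}$ is a constant multiple of $g_1|_{\sU}$ near $p$.
\end{corollary}

\begin{proof}
For $n=2$ this is assumed, so let $n\geq3$. By Lemma \ref{lemma: leading order}, there is $u\in C^\infty(M_2)$ with $g_1|_{\sU}=e^{-2u}g_2|_{\sU}$ near $p$. Replace $g_2$ by $e^{-2u}g_2$ and $\chi$ by $e^{(n-1)u/2}\chi$, as in \eqref{eq: rescale}. The new data agree to order $0$, so Lemma \ref{lemma: higher order} gives $A_1=A_2$ at $t=0$ in their adapted frames. In other words, $e^{(n-1)u/2}\chi$ is parallel along $Q_0$. Both connections are unitary, so its norm is constant. Since $\chi$ is unitary, $u$ is constant on $Q_0$.
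\end{proof}

\subsection{Fixing the conformal gauge with harmonic spinors}\label{sec: gauge}

We return to the original metrics and the unitary map $T$. By Corollary \ref{cor: constant}, after multiplying $g_2$ by a constant we may assume that
\begin{equation}\label{eq: normalized boundary}
    T \text{ is unitary on } \sU, \qquad g_1|_{\sU}=g_2|_{\sU} \text{ near } p.
\end{equation}

\begin{lemma}\label{lemma: gauge}
After smooth conformal changes of $g_1$ and $g_2$ that preserve \eqref{eq: matched} and \eqref{eq: normalized boundary}, each $g_i$ is analytic in $M_i^{\inte}$ and at $p$, and there are matched pairs $(\sigma^l_1,\sigma^l_2)$, $1\leq l\leq m$, with
\begin{equation}\label{eq: unit}
    \sum_l|\sigma^l_i|^2=1\quad\text{on } M_i, \qquad i=1,2.
\end{equation}
\end{lemma}

\begin{proof}
For any $y\in M_i$, Lemma \ref{lemma: interpolation} with $\Gamma=\sU\setminus\{p,y\}$ gives a matched pair with $\psi_i(y)\neq0$ whose datum vanishes near $p$. By compactness there are finitely many such pairs $(\sigma^l_1,\sigma^l_2)$ for which $\rho_i=\sum_l|\sigma^l_i|^2$ is positive on all of $M_i$, for both $i$. Apply \eqref{eq: rescale} in the form
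\[
    g_i\mapsto\rho_i^{2/(n-1)}g_i,\qquad\psi_i\mapsto\rho_i^{-1/2}\psi_i.
\]
This gives \eqref{eq: unit}. Since $\rho_1=\rho_2$ on $\sU$, it does not change $T$, and \eqref{eq: normalized boundary} persists.

Consider an LCRA chart at an interior point or at $p$, in which the old metric is $e^{2\alpha}h$. For the old spinors $\sigma^l_i$, the sections $\tau^l=e^{(n-1)\alpha/2}\sigma^l_i$ are harmonic for $h$ and satisfy $\bP^+\tau^l=0$ near $p$. By Proposition \ref{prop: elliptic}(c), they are analytic with respect to an analytic $h$-orthonormal frame and an analytic trivialization of $E_i$. The new metric equals $(\sum_l|\tau^l|^2)^{2/(n-1)}h$, and is therefore analytic.
\end{proof}

We use these metrics for the rest of the paper, and show that they are isometric.

\begin{proposition}\label{prop: local}
There are adapted coordinates and frames in which $e^1_a=e^2_a$ and $A_1=A_2$ on $Q$, and $\psi_1=\psi_2$ on $Q$ for every matched pair.
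\end{proposition}

\begin{proof}
Let $x$ be geodesic normal coordinates at $p$ for the common boundary metric, and take the frame of $E_2$ on $Q_0$ to be parallel along the rays from $p$. Since $T$ is unitary, the adapted frames of both $\cE_1$ and $\cE_2$ are unitary.

The data agree to order $0$. Suppose that they agree to order $k$. Then $B=0$ and $S$ is scalar. For $n\geq3$ this is Lemma \ref{lemma: higher order}; for $n=2$ we have $A_1=A_2=0$, and $S$ is a $1\times1$ matrix. It remains to find $\Tr S$. The difference $\delta^l=\sigma^l_2-\sigma^l_1$ vanishes at $t=0$, and by \eqref{eq: difference},
\[
    D_2\delta^l=-(D_2-D_1)\sigma^l_1=\frac{k+1}{2}\,t^k(\Tr S)\gamma_n\sigma^l_1+O(t^{k+1}).
\]
The operator $D_2-\gamma_n\p_t$ contains no $t$-derivatives, so comparing powers of $t$ gives
\[
    \delta^l=\tfrac12\,t^{k+1}(\Tr S)\,\sigma^l_1+O(t^{k+2}).
\]
Now \eqref{eq: unit} yields $1=\sum_l|\sigma^l_1+\delta^l|^2=1+t^{k+1}\Tr S+O(t^{k+2})$. Hence $S=0$, and by induction the data agree to every order.

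In particular $A_1=A_2$ at $t=0$, so the frame of $E_1$ is also parallel along the rays from $p$. On each $M_i$, the coordinates $(x,t)$ and the frame of $E_i$ are thus obtained by solving geodesic and parallel transport equations whose coefficients are analytic at $p$. So $g_i$ and $A_i$ are analytic functions of $(x,t)$ near $0$. Their Taylor series agree, whence $g_1=g_2$ and $A_1=A_2$ after shrinking $Q$. Then $e^1_a=e^2_a$ by uniqueness of parallel transport, and $D_1=D_2$. For a matched pair, $\psi_1-\psi_2$ is harmonic on $Q$ and zero on $Q_0$, so it vanishes by Proposition \ref{prop: elliptic}(a).
\end{proof}

\subsection{Continuing the local isometry}\label{sec: global}

The graph of the required map can be written down at once. Consider the compact set
\[
    G:=\big\{(y,z)\in M_1\times M_2:\ |\psi_1(y)|=|\psi_2(z)|\text{ for every matched pair}\big\}.
\]

\begin{lemma}\label{lemma: graph}
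The set $G$ is the graph of a homeomorphism $\vp$ from a compact subset of $M_1$ onto a compact subset of $M_2$, and $\vp|_{\sU}=\id$. Both $\vp$ and $\vp^{-1}$ send interior points of the manifolds to interior points.
\end{lemma}

\begin{proof}
Given distinct points $y,y'\in M_i$, Lemma \ref{lemma: interpolation} with $\Gamma = \sU \setminus \{y,y'\}$ provides a matched pair with $\psi_i(y)=0\neq\psi_i(y')$. So both projections are injective on $G$, and by compactness they are homeomorphisms onto their images. Since $T$ is unitary, \eqref{eq: matched} shows that $(y,y)\in G$ for all $y\in\sU$.

Suppose that $(y,z)\in G$ with $y\in M_1^{\inte}$ and $z\in\p M_2$. On matched pairs with data supported in $\sU\setminus\{z\}$, the evaluations $\psi_1(y)$ and $\psi_2(z)$ are linear maps with the same kernel, and hence the same rank. The first is onto $(\cE_1)_y$ by Lemma \ref{lemma: interpolation}. The second takes values in $(\bW_2^-)_z$, which has half the dimension. This is a contradiction, and the same argument applies with $M_1$ and $M_2$ exchanged.
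\end{proof}

\begin{proposition}\label{prop: isometry}
The map $\vp$ is an isometry of $M_1$ onto $M_2$, analytic in the interior and smooth up to the boundary.
\end{proposition}

\begin{proof}
Let $\Omega$ be the open set of points of $M_1^{\inte}$ near which $\vp$ is defined and is a smooth local isometry. It contains the interior of $Q$ by Proposition \ref{prop: local}. Let $y\in\overline\Omega\cap M_1^{\inte}$. By Lemma \ref{lemma: graph}, $\vp(y)$ is defined and is an interior point. There is therefore $r_0>0$ such that all points sufficiently close to $y$ or to $\vp(y)$ are centers of normal balls of radius $r_0$ in the interior. By the continuity of $\vp$, we can choose $y'\in\Omega$ with $d(y,y')<r_0$ such that $y'$ and $\vp(y')$ are such centers. The map
\[
    \tilde\vp=\exp_{\vp(y')}\circ\, d\vp_{y'}\circ\exp_{y'}^{-1}
\]
is analytic on the ball of radius $r_0$ about $y'$, and equals $\vp$ near $y'$. The identities
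\[
    \tilde\vp^*g_2=g_1,\qquad|\psi_2|^2\circ\tilde\vp=|\psi_1|^2\quad\text{for every matched pair}
\]
hold near $y'$, and their two sides are analytic by Lemma \ref{lemma: gauge} and Proposition \ref{prop: elliptic}(c). So they hold on the whole ball. The graph of $\tilde\vp$ thus lies in $G$, so that $\vp=\tilde\vp$ on the ball and $y\in\Omega$. By connectedness, $\Omega=M_1^{\inte}$, and $\vp$ is analytic there. The domain of $\vp$ is closed, so it is all of $M_1$. By symmetry, the range is all of $M_2$.

The distance $t$ from an interior point to the boundary is the infimum of the lengths of curves in the interior that start there and leave every compact subset of the interior. So $\vp$ preserves $t$ and its gradient lines. By continuity, $\vp(y,t)=(\vp(y),t)$ in normal collars $\p M_i\times[0,\varepsilon)$. Since $\vp$ restricts to a diffeomorphism between the slices $t=\varepsilon/2$, it is a diffeomorphism up to the boundary.
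\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
The map $\vp$ is conformal for the original metrics and fixes $\sU$, which proves (2). For (1), use $\vp$ to identify both manifolds with one Riemannian manifold $M$. The orientations agree, because they agree on $Q$. For $y\in M^{\inte}$ define
\[
    \Phi_y:(\cE_1)_y\to(\cE_2)_y,\qquad\Phi_y\big(\psi_1(y)\big)=\psi_2(y)\quad\text{for every matched pair}.
\]
The values $\psi_1(y)$ fill the fiber by Lemma \ref{lemma: interpolation}, and $|\psi_1(y)|=|\psi_2(y)|$. So $\Phi_y$ is well defined and unitary. Finitely many of the $\psi_1$ form a frame near any interior point, so $\Phi$ is analytic. By Proposition \ref{prop: local}, in the interior of $Q$ it is the identity matrix in the adapted frames, and there
\begin{equation}\label{eq: Phi}
    \nabla\Phi=0,\qquad\Phi\,\gamma(X)=\gamma(X)\,\Phi\quad\text{for all tangent vectors } X.
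\end{equation}
The metric and the connections are analytic, so \eqref{eq: Phi} holds on all of $M^{\inte}$. Parallel transport along the normal geodesics from a slice $t=\varepsilon/2$ then extends $\Phi$ smoothly to $M$.

As in \cite{Valero25, Valero26}, the line bundle accounts for the difference between the two spin structures. Let $L\subseteq\Hom(\bS_1,\bS_2)$ consist of the maps that commute with Clifford multiplication. By Schur's lemma it is a line bundle. It is spanned locally by the map that matches canonical spinor frames over a common orthonormal frame, and this map is unitary and, by \eqref{eq: D}, parallel. Thus $L$ inherits a flat unitary connection $\nabla^L$, and evaluation is a parallel unitary isomorphism $\bS_1\otimes L\cong\bS_2$ of Clifford modules. Now
\[
    \Phi:\bS_1\otimes E_1\to\bS_1\otimes(E_2\otimes L)
\]
commutes with Clifford multiplication, so Schur's lemma gives $\Phi=\id\otimes\,\Phi_E$ for a bundle map $\Phi_E:E_1\to E_2\otimes L$. Since $\Phi$ is unitary and parallel, so is $\Phi_E$. That is, $\Phi_E^*(\nabla^{A_2}\otimes\nabla^L)=\nabla^{A_1}$.
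\end{proof}

\end{document}
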